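\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\boM}{\mathcal{M}}
\newcommand{\boL}{\mathcal{L}}
\newcommand{\boX}{\mathcal{X}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Minimal planes in three-manifolds with a mean convex end}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mazet and Rosenberg proved that an asymptotically flat $3$-manifold without closed minimal surfaces contains a properly embedded minimal plane with a given tangent plane at a given point, and one through three given points. We remove asymptotic flatness in several situations. The first statement holds for ends asymptotic to a cone over any Riemannian sphere, and the second when this sphere has no stable simple closed geodesic. Both hold, with no asymptotic model, if the end is foliated by mean convex spheres and there is no complete stable minimal surface. In particular they hold in every complete noncompact $3$-manifold of positive sectional curvature. We also show that the hypothesis on closed minimal surfaces cannot be removed, even if only one point is prescribed.
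\end{abstract}

\maketitle

\section{Introduction}

Our starting point is a theorem of Laurent Mazet and Harold Rosenberg \cite{MaRo}, which refines an earlier one of Otis Chodosh and Daniel Ketover \cite{ChKe}. It says that an asymptotically flat $3$-manifold $M$ without closed minimal surfaces has two properties:
\begin{itemize}
\item[(P1)] for each $q\in M$ and each $2$-plane $V\subset T_qM$, some properly embedded minimal plane is tangent to $V$ at $q$;
\item[(P2)] any three points of $M$ lie on a properly embedded minimal plane.
\end{itemize}
They observe that the same is true if $M$ is asymptotic to a cone over a round sphere. We know of no later extension of their theorem. Here we study how far its two hypotheses are needed.

Throughout, $M$ is a smooth complete Riemannian manifold diffeomorphic to $\R^3$. We say that $M$ has a \emph{mean convex end} if there are a smooth proper function $r:M\to[0,\infty)$ and $r_0\ge1$ such that every $\rho\ge r_0$ is a regular value and $B_\rho=\{r\le\rho\}$ is a ball with strictly mean convex boundary.

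We say that $M$ is \emph{asymptotically conical} with \emph{link} $(\S^2,h)$, where $h$ is any smooth metric, if $M$ is $[1,\infty)\times\S^2$ outside a compact set and the pullbacks of $\lambda^{-2}g$ by $(r,x)\mapsto(\lambda r,x)$ converge locally in $C^2$ to $dr^2+r^2h$ as $\lambda\to\infty$. Asymptotic flatness, in the sense of \cite{ChKe,MaRo}, is the case of the unit round sphere.

A minimal immersion is called \emph{stable} if the second variation of area is nonnegative on its two-sided cover. A closed geodesic of the link is stable if $-\partial_s^2-K_h\ge0$ along it, where $K_h$ is the Gauss curvature.

\begin{thm}\label{th:main}
Assume that $M$ contains no closed embedded minimal surface.
\begin{enumerate}
\item If $M$ is asymptotically conical, with any link, then \textup{(P1)} holds. If the link has no stable simple closed geodesic, for instance if $K_h>0$, then \textup{(P2)} holds too. These planes have quadratic area growth.
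\item If $M$ has a mean convex end and contains no complete stable immersed minimal surface, then \textup{(P1)} and \textup{(P2)} hold.
\item If the metric is $dr^2+f(r)^2h$ outside a compact set, for any $f$ with $f'>0$ and any metric $h$ on $\S^2$, then \textup{(P1)} holds.
\end{enumerate}
\end{thm}

Item 1 contains the theorem of \cite{MaRo} and its conical version. Item 2 makes no assumption on curvature decay or volume growth, and it has the following consequence.

\begin{cor}\label{cor:positive}
Every complete noncompact $3$-manifold of positive sectional curvature has properties \textup{(P1)} and \textup{(P2)}.
\end{cor}

The natural hope for the other hypothesis is that it can simply be dropped. This is false, already for the one-point theorem of \cite{ChKe}.

\begin{thm}\label{th:counter}
There is an asymptotically flat metric of positive scalar curvature on $\R^3$ for which some nonempty open set meets no properly embedded minimal plane. There is also a metric with such an open set that is Euclidean outside a compact set.
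\end{thm}

As in \cite{ChKe,MaRo}, we find minimal disks in large balls by White's degree theory and then pass to the limit. The limit is the main difficulty. In those papers the disks have asymptotically the area of a flat disk, so Allard's theorem controls them at all large scales. This fails for a general link. We use instead that the lengths of stationary geodesic nets form a null set. In item 2 there is no model at infinity, and the area bounds come from the lamination theory of Colding and Minicozzi.

Two questions remain open. We do not know whether (P2) holds when the link has a stable simple closed geodesic: our proof then places the three points on a union of disjoint planes. Nor do we know whether stable surfaces can be allowed in item 2. So the question in \cite{MaRo} about metrics of nonpositive curvature is not answered here.

Section~\ref{sec:white} collects the facts we need about minimal disks, and Section~\ref{sec:ball} solves the problem in a ball. Items 1 and 3 of Theorem~\ref{th:main} are proved in Section~\ref{sec:cone}, and item 2 in Section~\ref{sec:nostable}. Section~\ref{sec:counter} contains the counterexample, and the appendix contains three lemmas on stable surfaces.

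\section{The space of minimal disks}\label{sec:white}

We write $|\cdot|$ for area or length, $A$ for the second fundamental form and $B(x,s)$ for open geodesic balls. Let $N$ be a compact Riemannian $3$-ball with strictly mean convex boundary and no closed embedded minimal surface. We use the following results of White, which extend the theory of Tomi and Tromba \cite{ToTr}.

\begin{thm}\label{th:white}
\begin{enumerate}
\item[(a)] There is $C$ such that $|E|\le C|\partial E|$ for every compact minimal surface $E\subset N$.
\item[(b)] The embedded minimal disks $D\subset N$ with $\partial D=D\cap\partial N$, together with a $C^{2,\alpha}$ parametrization of $\partial D$, form a smooth Banach manifold. The boundary map $\delta$, with values in the space of $C^{2,\alpha}$ embeddings $\S^1\to\partial N$, is smooth, proper and Fredholm of index $0$. The kernel of $d\delta$ at $D$ is the space $J(D)$ of Jacobi fields vanishing on $\partial D$.
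\item[(c)] Let $\Gamma\subset\partial N$ be a smooth simple closed curve. If $J(D)=0$ for all the embedded minimal disks $D$ bounded by $\Gamma$, then their number is odd.
\end{enumerate}
\end{thm}

Item (a) is \cite[Theorem~2.1]{Whi3}. For (b) see \cite{Whi1,Whi2} and \cite[Section~2]{MaRo}. Item (c) is \cite[Theorem~2.1]{HoWh}.

These disks are transverse to $\partial N$. Let $\nu$ be the unit normal of $D$ and $\eta$ its conormal. By the Fredholm alternative, a variation $w$ of the boundary is in the image of $d\delta$ if and only if
\begin{equation}\label{eq:image}
\int_{\partial D}\la w,\nu\ra\,\partial_\eta u=0\qquad\text{for all }u\in J(D).
\end{equation}
By unique continuation, $\partial_\eta u\not\equiv0$ if $u\ne0$.

Suppose now that $M$ has a mean convex end and $\rho\ge r_0$. By the maximum principle, a compact minimal surface with boundary in $B_\rho$ lies in $B_\rho$. We call this the \emph{convex hull property}. It has the following consequence. Let $D$ be a properly embedded minimal plane, or an embedded minimal disk with boundary outside $B_\rho$. If $D$ is transverse to $\partial B_\rho$, then all the components of $D\cap B_\rho$ are disks.

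\begin{lem}\label{lem:planes}
Let $M$ have a mean convex end and let $D_i$ be embedded minimal disks whose boundaries leave every compact set. If $D_i$ converges smoothly, with finite multiplicity, to a properly embedded surface $\Sigma$, then each component of $\Sigma$ is a plane.
\end{lem}

\begin{proof}
Choose $\rho\ge r_0$ with $\Sigma$ transverse to $\partial B_\rho$, and a component $Q$ of $\Sigma\cap B_\rho$. As $\Sigma$ is two-sided, the sheets of $D_i$ over $Q$ are ordered. So each of them is a component of $D_i\cap B_\rho$ diffeomorphic to $Q$, and $Q$ is a disk. Hence each component of $\Sigma$ is exhausted by disks.
\end{proof}

\section{Prescribing constraints on a minimal disk in a Riemannian $3$-ball}\label{sec:ball}

Let $N$ be as above, and identify $\partial N$ with $\S^2$ by any diffeomorphism. Let $\boM$ be the space of the disks of Theorem~\ref{th:white}(b), unparametrized and co-oriented, with the $C^1$ topology. For an interior point $q$, let $\boM_q$ be the closed subset of disks containing $q$. A map defined on one of these spaces is \emph{odd} if it changes sign with the co-orientation.

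\begin{thm}\label{th:ball}
For every continuous odd map $F:\boM_q\to\R^2$, there is $D\in\boM_q$ with $F(D)=0$ whose boundary is a round circle of $\S^2$.
\end{thm}

Let $d_D(x)$ be the signed distance from $x$ to $D$ and let $(v_1,v_2)$ be a basis of $V\subset T_qN$. The maps
\begin{equation}\label{eq:F}
F(D)=\big(\la\nu(q),v_1\ra,\la\nu(q),v_2\ra\big),\qquad F(D)=\big(d_D(q_2),d_D(q_3)\big)
\end{equation}
give a disk tangent to $V$ at $q$ and a disk through $q,q_2,q_3$. Thus we recover both theorems of \cite{MaRo} on balls, with exactly round boundaries. The proof recasts the degree arguments of \cite{ChKe,MaRo} as a Borsuk--Ulam argument.

Extend $F$ to $\boM$ by Tietze's theorem and replace the extension by its odd part. We must find a zero of the odd map $G(D)=(d_D(q),F(D))\in\R^3$.

For $(p,t)\in\S^2\times(-1,1)$, let $c(p,t)=\{x\in\S^2:\la x,p\ra=t\}$. For a diffeomorphism $\phi$ of $\S^2$, let $\boX_\phi$ be the set of triples $(p,t,D)$ where $D$ is an embedded minimal disk bounded by $\phi(c(p,t))$. We co-orient $D$ towards the side adjacent to $\phi(\{\la x,p\ra>t\})$. The free involution $\iota(p,t,D)=(-p,-t,D)$ reverses the co-orientation.

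\subsection{Small circles}
There is $t_1\in(0,1)$ such that, for all $\phi$ close to the identity in $C^1$,
\begin{equation}\label{eq:sign}
t\,d_D(q)<0\qquad\text{on }\boX_\phi\cap\{|t|\ge t_1\}.
\end{equation}
Indeed, if $|t|$ is close to $1$, then $|D|$ is small by Theorem~\ref{th:white}(a). By the monotonicity formula, $D$ misses a fixed ball about $q$. The side of $D$ adjacent to the small cap has a boundary of small area, hence small volume, so it cannot contain this ball.

\subsection{The family of minimal disks}
Fix $t_0\in(t_1,1)$. By properness, $\boX_{\mathrm{id}}\cap\{|t|\le t_0\}$ is compact. Using \eqref{eq:image}, we can therefore choose smooth vector fields $Y_1,\dots,Y_k$ on $\S^2$ whose restrictions to $\partial D$ span the cokernel of $d\delta$ at every point of this set. Let $\phi_a$ be the time one flow of $\sum a_jY_j$.

Locally in $(p,t)$ we can parametrize the circles smoothly. The choice does not matter, since variations tangent to $\partial D$ satisfy \eqref{eq:image}. By properness again, the family of curves $\phi_a(c(p,t))$, with parameters $(a,p,t)$, is transverse to $\delta$ for small $a$ and $|t|<t_0$.

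By Sard's theorem, for almost every small $a$ the family with $a$ fixed is transverse to $\delta$. Then $\boX=\boX_{\phi_a}\cap\{|t|<t_0\}$ is a smooth $3$-manifold, and its projection $\pi$ to $\S^2\times(-t_0,t_0)$ is smooth and proper. The kernel of $d\pi$ at $(p,t,D)$ is $J(D)$.

\subsection{The degree argument}
Choose a regular value $(p_*,t_*)$ of $\pi$ with $|t_*|<t_1$, and a basis $(e,e')$ of $p_*^\perp$. Put
$$
G_0(p,t,D)=\big(t_*\la p,p_*\ra-t,\ \la p,e\ra,\ \la p,e'\ra\big).
$$
Both $G_0$ and $G$ change sign under $\iota$, so they are sections of a rank $3$ bundle over the $3$-manifold $\boX/\iota$. The zeros of $G_0$ in $\boX/\iota$ are transverse and correspond to the disks bounded by $\phi_a(c(p_*,t_*))$. Their number is odd by Theorem~\ref{th:white}(c).

By \eqref{eq:sign}, the first component of $(1-s)G_0+sG$, $s\in[0,1]$, does not vanish where $|t|\ge t_1$. So this homotopy has a compact zero set, and it preserves the number of zeros modulo $2$. Hence $G$ has a zero with $|t|<t_1$. Letting $a\to0$ and using properness, we obtain Theorem~\ref{th:ball}.

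\section{Minimal planes in asymptotically conical $3$-manifolds}\label{sec:cone}

Let $M$ be asymptotically conical, with no closed embedded minimal surface. Extend $r$ to a smooth nonnegative function on $M$. As $r\to\infty$ we have $\Hess(r^2/2)=(1+o(1))g$ and $|\nabla r|\to1$. We fix $r_0\ge1$ such that $\Hess(r^2/2)\ge g/2$ and $1/2\le|\nabla r|\le2$ on $\{r\ge r_0\}$. In particular $M$ has a mean convex end.

\begin{prop}\label{prop:cone}
Let $R_i\to\infty$ and let $D_i\subset B_{R_i}$ be embedded minimal disks through a fixed point $q$, with $\partial D_i=\{R_i\}\times c_i$ for round circles $c_i$. Then a subsequence converges smoothly, with finite multiplicity, to a properly embedded minimal surface $\Sigma$ with quadratic area growth, whose components are planes. If the link has no stable simple closed geodesic, $\Sigma$ is connected.
\end{prop}

Item 1 of Theorem~\ref{th:main} follows. Apply Theorem~\ref{th:ball} in $B_{R_i}$ with one of the maps \eqref{eq:F}, and take the component of $\Sigma$ through $q$. The next three subsections prove the proposition. Constants are independent of $i$.

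\subsection{The area estimate}

\begin{lem}\label{lem:iso}
If $E$ is a compact minimal surface with $\partial E\subset B_\rho$ and $\rho\ge r_0$, then $|E|\le C\rho|\partial E|$.
\end{lem}

\begin{proof}
Let $\chi$ be nondecreasing, equal to $0$ for $r\le r_0$ and to $1$ for $r\ge r_0+1$. Since $\Div_E(\chi(r)\,r\nabla r)\ge\chi(r)$, we get $|E\cap\{r\ge r_0+1\}|\le2\rho|\partial E|$. By the coarea formula, $|E\cap\partial B_s|\le C\rho|\partial E|$ for some regular value $s\in(r_0+1,r_0+2)$. Now apply Theorem~\ref{th:white}(a) to $E\cap B_s\subset B_{r_0+2}$.
\end{proof}

\begin{lem}\label{lem:sard}
The masses of the stationary integral $1$-varifolds of $(\S^2,h)$ form a set of measure zero.
\end{lem}

\begin{proof}
By Allard and Almgren \cite{AlAl}, such a varifold is a finite union of geodesic segments with integer multiplicities, balanced at the vertices. Subdivide the segments so that they are shorter than the injectivity radius. The vertices $(x_1,\dots,x_k)$ then form a critical point of a function $\sum m_{ab}\dist_h(x_a,x_b)$ with integer coefficients, smooth on an open subset of $(\S^2)^k$. The mass is the critical value. There are countably many such functions, so Sard's theorem gives the result.
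\end{proof}

\begin{lem}\label{lem:area}
We have $|D_i\cap B_\rho|\le C\rho^2$ for $r_0\le\rho\le R_i$.
\end{lem}

\begin{proof}
We adapt the continuity argument of \cite[Section~2]{ChKe}. Put $a_i(\rho)=|D_i\cap B_\rho|$ and $\theta_i(\rho)=a_i(\rho)/\rho^2$. Since $r^2$ is strictly subharmonic on $D_i\cap\{r\ge r_0\}$, its critical set there has zero area, and $a_i$ is absolutely continuous.

Lemma~\ref{lem:iso} and the coarea formula give $a_i\le C\rho\,a_i'$. So $\rho^{-\kappa}a_i$ is nondecreasing for some $\kappa>0$. Thus a fixed compact set carries a fraction of $a_i(\rho)$ that tends to $0$ as $\rho\to\infty$, uniformly in $i$. The divergence theorem for $r\nabla r$ then gives
$$
(2+o(1))\,a_i(\rho)=\rho\int_{D_i\cap\partial B_\rho}|\nabla^{D_i}r|.
$$
We also have $a_i'(\rho)=\int_{D_i\cap\partial B_\rho}|\nabla^{D_i}r|^{-1}$. Integrating $\theta_i'$, we obtain, for $\sigma<\tau\le R_i$ with $\sigma\to\infty$ and $\tau/\sigma$ bounded,
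\begin{equation}\label{eq:mono}
\theta_i(\tau)-\theta_i(\sigma)=\int_{D_i\cap\{\sigma<r<\tau\}}\frac{|\nabla^\perp r|^2}{r^2}+o(1)\sup_{[\sigma,\tau]}\theta_i .
\end{equation}

By Lemma~\ref{lem:iso}, $\theta_i(R_i)\le\Lambda_0$ for some $\Lambda_0$. Choose $\Lambda>\Lambda_0$ such that $2\Lambda$ is not in the set of Lemma~\ref{lem:sard}. It suffices to find $\rho_0$ such that $\theta_i\le\Lambda$ on $[\rho_0,R_i]$ for all $i$. If there is none, then along a subsequence there are $\rho_i\to\infty$ with $\theta_i(\rho_i)=\Lambda$ and $\theta_i\le\Lambda$ on $[\rho_i,R_i]$.

Since $\Lambda_0<\Lambda$, \eqref{eq:mono} forces $R_i/\rho_i\to\infty$. It also shows that $\theta_i(s\rho_i)\to\Lambda$ for each $s>1$, and that the integral in \eqref{eq:mono} over $\{\rho_i<r<s\rho_i\}$ tends to $0$. After rescaling by $\rho_i^{-1}$, a subsequence of $D_i$ converges in the part $\{r>1\}$ of the cone to a stationary integral varifold. This varifold is tangent to $\partial_r$ and has mass $\Lambda(s^2-1)$ in $\{1<r<s\}$. It is therefore the cone over a stationary integral $1$-varifold of mass $2\Lambda$, contrary to the choice of $\Lambda$.
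\end{proof}

\subsection{The curvature estimate}

The disk $D_i$ joins $q$ to $\partial B_{R_i}$, so $|D_i|\ge R_i^2/C$ by the monotonicity formula. By Lemma~\ref{lem:iso}, the radii of the circles $c_i$ are bounded below. Put $\tilde r=\max(r,r_0)$. The next proof follows the blow-up method of \cite{Whi2}.

\begin{lem}\label{lem:curv}
We have $\tilde r|A|\le C$ on $D_i$, up to the boundary.
\end{lem}

\begin{proof}
Let $y_i$ maximize $\tilde r|A|$ on $D_i$, put $s_i=\tilde r(y_i)$ and $\lambda_i=|A|(y_i)$, and suppose that $\lambda_is_i\to\infty$. Rescale by $\lambda_i$ about $y_i$. The pointed surfaces subconverge in $C^2$ to a complete connected minimal surface $S$ immersed in $\R^3$, with $|A|\le1$ and $|A|(0)=1$. Either $S$ has no boundary, or $\partial S$ is a line and $S$ lies in a half-space whose boundary contains this line. By Lemma~\ref{lem:area} and the interior and boundary monotonicity formulas, $S$ has quadratic area growth, counted with multiplicity. In particular it is proper.

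We claim that $S$ is simply connected. A simple closed curve in the interior of $S$ corresponds to a simple closed curve in $D_i$ of length $O(\lambda_i^{-1})$, which bounds a disk $E_i\subset D_i$. By Lemma~\ref{lem:iso}, $|E_i|=O(s_i/\lambda_i)=o(s_i^2)$. The monotonicity formula shows that $E_i$ lies within distance $o(s_i)$ of $y_i$. The balls about $y_i$ of such radii are strictly convex, so $E_i$ lies in fact within distance $O(\lambda_i^{-1})$ of $y_i$. The rescaled disks $E_i$ thus have bounded area and curvature. They converge to a disk in $S$ bounded by the given curve, which proves the claim.

As $S$ has no transverse self-intersection, it is a finite cover of an embedded surface. The fundamental group of a noncompact surface has no torsion, so $S$ is embedded. If $S$ has a boundary, its interior lies in the open half-space, and we extend $S$ by Schwarz reflection. In both cases we get a properly embedded, simply connected minimal surface in $\R^3$ with quadratic area growth. By Schoen and Simon \cite{ScSi} such a surface is flat, a contradiction.
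\end{proof}

Lemmas~\ref{lem:area}, \ref{lem:curv} and \ref{lem:planes} prove Proposition~\ref{prop:cone}, apart from its last assertion.

\subsection{Connectedness of the limit}

Assume now that the link has no stable simple closed geodesic. We first study the vertex of the exact cone $dr^2+r^2h$.

\begin{lem}\label{lem:vertex}
Let $S$ be a minimal surface properly embedded in the part $\{0<r<1\}$ of the cone, with $r|A|\le C$ and $|S\cap\{r<s\}|\le Cs^2$. For all small $\eps$, $S$ is transverse to $\{r=\eps\}$ and meets it in at most one curve.
\end{lem}

\begin{proof}
Any two simple closed geodesics of the link meet. Otherwise they bound an annulus. Being unstable, both can be shortened inside it, so a shortest noncontractible curve of the annulus is a stable simple closed geodesic.

By the monotonicity formula of the cone and our bounds, every sequence of blow-ups of $S$ at the vertex subconverges smoothly to an embedded minimal cone. If it is nonempty, this is the cone over a single simple closed geodesic, with some multiplicity. Hence for small $\eps$, $S\cap\{r\le\eps\}$ is a finite union of annuli transverse to the spheres.

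Suppose that there are two such annuli. Let $w(\sigma)>0$ be the $h$-distance between their slices at $r=e^\sigma$. Then $w\to0$ as $\sigma\to-\infty$, so there are $\sigma_j\to-\infty$ with $w\ge w(\sigma_j)$ on $[\sigma_j,\log\eps]$. After dilation by $e^{-\sigma_j}$, both annuli subconverge to the cone over a geodesic $\gamma$. In Fermi coordinates $(s,z)$ about $\gamma$, they are graphs $z=z_j^\pm(\sigma,s)$ with $z_j^+>z_j^-$. By the Harnack inequality, $(z_j^+-z_j^-)/w(\sigma_j)$ subconverges to a positive solution of the linearized equation
$$
v_{\sigma\sigma}+2v_\sigma+v_{ss}+K_hv=0\qquad\text{on }\R\times\gamma .
$$
By the choice of $\sigma_j$, we have $v\ge1$ for $\sigma\ge0$.

Let $\psi>0$ be the first eigenfunction of $-\partial_s^2-K_h$ on $\gamma$. Its eigenvalue $\mu$ is negative. The function $y(\sigma)=\int_\gamma v\psi$ solves $y''+2y'-\mu y=0$. Both characteristic roots $-1\pm\sqrt{1+\mu}$ have negative real part, so $y\to0$ as $\sigma\to+\infty$. This contradicts $v\ge1$.
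\end{proof}

Next, there is $\beta>0$ such that $r$ has no critical point on $D_i\cap\{r\ge(1-\beta)R_i\}$ for large $i$. If not, rescale by $R_i^{-1}$ and use Lemma~\ref{lem:curv}. We get a minimal surface in the part $\{r\le1\}$ of the cone that is tangent to $\{r=1\}$ at an interior or boundary point. As $\Delta r^2=4$ on it, this contradicts the maximum principle or the Hopf lemma. It follows that $D_i\cap B_{(1-\beta)R_i}$ is a disk.

Suppose that $\Sigma$ has two components, and fix $\rho_0\ge r_0$ such that both meet the interior of $B_{\rho_0}$. For $\rho\ge\rho_0$, let $n_i(\rho)$ be the number of components of $D_i\cap B_\rho$ that meet $B_{\rho_0}$. It is nonincreasing in $\rho$. For fixed $\rho$, it is at least $2$ when $i$ is large. Thus
$$
\rho_i=\inf\{\rho:n_i(\rho)=1\}
$$
tends to infinity, and $\rho_i\le(1-\beta)R_i$. Along a subsequence, $R_i/\rho_i\to R\in(1,\infty]$. By Lemmas~\ref{lem:area} and \ref{lem:curv}, we may assume that the disks rescaled by $\rho_i^{-1}$ converge, with finite multiplicity, to a minimal surface $S$ properly embedded in the part $\{0<r<R\}$ of the cone.

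Take $\eps<1$ as in Lemma~\ref{lem:vertex} and a regular value $s\in(1,R)$ of $r$ on $S$. Let $Q$ be the component of $S\cap\{\eps\le r\le s\}$ that contains the single curve $S\cap\{r=\eps\}$. Since $Q$ is two-sided, the part of $D_i$ that converges to it consists of $m$ disjoint graphs over $Q$. Each graph contains exactly one of the $m$ curves of $D_i\cap\partial B_{\eps\rho_i}$. By the convex hull property, these curves bound $m$ distinct disks, which are the components of $D_i\cap B_{\eps\rho_i}$.

The union of each disk with its graph is a component of $D_i\cap B_{s\rho_i}$. So no two of these disks are joined in $B_{s\rho_i}$, and $n_i(\eps\rho_i)=n_i(s\rho_i)=1$. This contradicts the definition of $\rho_i$, and Proposition~\ref{prop:cone} is proved.

\subsection{Warped ends}

We now prove item 3 of Theorem~\ref{th:main}. Let $g=dr^2+f(r)^2h$ on $\{r\ge r_0\}$, with $f'>0$; this end is mean convex. Theorem~\ref{th:ball} gives disks $D_i\subset B_{R_i}$ tangent to $V$ at $q$, with $|\partial D_i|\le Cf(R_i)$. On $D_i\cap\{r\ge r_0\}$,
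$$
\Div_{D_i}(f^{-1}\partial_r)=2f'f^{-2}|\nabla^\perp r|^2\ge0,\qquad\Div_{D_i}(f\partial_r)=2f'.
$$
For regular values $s<R_i$, the first identity gives $\int_{D_i\cap\partial B_s}|\nabla^{D_i}r|\le Cf(s)$. The second then gives
$$
\int_{D_i\cap\{r_0<r<s\}}2f'\le Cf(s)^2 .
$$
With the coarea formula and Theorem~\ref{th:white}(a), as in Lemma~\ref{lem:iso}, this bounds the area of $D_i$ in each compact set.

For the curvature, fix $\rho$ and repeat the proof of Lemma~\ref{lem:curv} at a point $y_i$ maximizing $\dist(\cdot,\partial B_\rho)|A|$ on $D_i\cap B_\rho$. The limit has no boundary. The disks $E_i$ lie in $B_\rho$, so $|E_i|\to0$ by Theorem~\ref{th:white}(a), and they shrink as before. Thus the curvature is locally bounded, and Lemma~\ref{lem:planes} gives the required plane.

\section{Minimal planes in $3$-manifolds without stable surfaces}\label{sec:nostable}

We state the compactness result in a form that will also serve in Section~\ref{sec:counter}. Let $W$ be a complete orientable $3$-manifold with no complete stable immersed minimal surface. Let $Z\subset W$ be finite, possibly empty, and let $U_i$ be increasing open sets that exhaust $U=W\setminus Z$. Suppose that each $U_i$ is isometrically identified with an open subset of the interior of a compact Riemannian ball $N_i$ with strictly mean convex boundary. The balls $N_i$ may contain closed minimal surfaces.

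\begin{prop}\label{prop:nostable}
Let $D_i\subset N_i$ be embedded minimal disks with $\partial D_i\subset\partial N_i$. Then a subsequence of $D_i\cap U_i$ converges smoothly with multiplicity one, on compact subsets of $U$, to a minimal surface properly embedded in $U$, possibly empty.
\end{prop}

\subsection{Small loops bound small disks}

The use of stable barriers in the next lemma is borrowed from the work of Colding and Minicozzi on planar domains; see \cite{CM5}.

\begin{lem}\label{lem:ulsc}
For each $x\in U$ there is $\eps>0$ such that, for large $i$, all the components of $D_i\cap B(x,\eps)$ are disks.
\end{lem}

\begin{proof}
Fix a small ball $O=B(x,a)$, with closure in $U$, in which the spheres about $x$ are strictly convex. A minimal disk in $O$ with boundary in $B(x,\eps)$ lies in $B(x,\eps)$. So if the lemma fails, then along a subsequence there are $\eps_i\downarrow0$ and smooth simple closed curves $\gamma_i\subset D_i\cap B(x,\eps_i)$ such that the disk of $D_i$ bounded by $\gamma_i$ is not contained in $O$. Then $\gamma_i$ is nonzero in $H_1(D_i\cap O)$.

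Let $\Omega_i^\pm$ be the closures of the two components of $N_i\setminus D_i$. By the Mayer--Vietoris sequence, $H_1(D_i\cap O)$ injects into $H_1(\Omega_i^+\cap O)\oplus H_1(\Omega_i^-\cap O)$. So we may assume that $\gamma_i$ is nonzero in $H_1(\Omega_i^+\cap O)$.

The domain $\Omega_i^+$ has a piecewise smooth mean convex boundary, and $\gamma_i$ is contractible in it. By Meeks and Yau \cite{MeYa}, $\gamma_i$ bounds an embedded least area disk $T_i$ in $\Omega_i^+$. This disk is stable, even when it is part of $D_i$, because a first eigenfunction has a sign. It is not contained in $O$, so it meets $\partial O$. This contradicts Lemma~\ref{lem:escape} for the finite set $Z\cup\{x\}$.
\end{proof}

\subsection{The limit lamination}

After passing to a subsequence, there is a closed set $K\subset U$ such that the curvature of $D_i$ blows up at each point of $K$, and $D_i$ converges in $U\setminus K$ to a minimal lamination $\boL$ \cite{CM4}. By Lemma~\ref{lem:ulsc}, the following result of Colding and Minicozzi \cite[Theorem~5.8]{CM2} applies. We use the formulation for Riemannian manifolds in \cite[Theorem~4 and Remark~7]{Whi4}.

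\begin{thm}\label{th:cm}
The set $U$ is covered by open balls $O$ with the following property. For each $y\in K\cap O$ there is a minimal disk $\Delta_y$ through $y$, properly embedded in $O$, such that $\Delta_y\setminus\{y\}$ is a leaf of $\boL\cap O$. The disk $\Delta_y$ depends continuously on $y\in K\cap O$ in the smooth topology.
\end{thm}

In \cite{CM2} the disk $\Delta_y$ is obtained as a limit of two-valued graphs contained in $D_i$. So the convergence to $\Delta_y\setminus\{y\}$ does not have multiplicity one. The next argument is modelled on the study of collapsed leaves in \cite{CM5}.

\begin{lem}\label{lem:K}
The set $K$ is empty.
\end{lem}

\begin{proof}
Suppose that $x\in K$. The leaf $L$ of $\boL$ containing $\Delta_x\setminus\{x\}$ is stable by Lemma~\ref{lem:leaves}. Add to $L$ all the points $y\in K$ such that $\Delta_y\setminus\{y\}\subset L$, using $\Delta_y$ as a chart. We obtain a connected injectively immersed minimal surface $L'$. It is stable, because the added points are discrete in $L'$ and have zero capacity.

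Let $\alpha$ be a divergent path of finite length in $L'$, and let $y\in W$ be its limit. We show that $y\in Z$, which will contradict Lemma~\ref{lem:complete}. We cannot have $y\in U\setminus K$, since $\alpha$ would end in a single plaque of $\boL$. Suppose that $y\in K$. We may assume that $\alpha$ lies in a ball $O\ni y$ given by Theorem~\ref{th:cm}.

If $\alpha$ meets a disk $\Delta_z$, it stays in it, because $\alpha^{-1}(\Delta_z)$ is open and closed. Then $y\in\Delta_z\cap K=\{z\}$, so $y\in L'$ and $\alpha$ is not divergent. Hence $\alpha$ meets no $\Delta_z$. Let $O^+$ be the component of $O\setminus\Delta_y$ that contains $\alpha$. If points $z_j\in K\cap O^+$ converged to $y$, the disks $\Delta_{z_j}$ would converge to $\Delta_y$ from within $O^+$, and $\alpha$ would cross them on its way to $y$. So $K\cap O^+$ misses a neighborhood of $y$.

Let $u\in L\cap O^+$ be close to $y$. The intrinsic ball of $L$ with center $u$ and radius $\dist(u,y)/2$ cannot meet $\Delta_y$, and it stays away from $K$. It is thus relatively compact in $L$, and Schoen's estimate gives $|A|(u)\le C/\dist(u,y)$. Therefore the union of $\Delta_y$ and the closure of $L\cap O^+$ is, in a punctured ball about $y$, a lamination with the same curvature bound. By Theorem~\ref{th:mpr}(a) it extends across $y$. The path $\alpha$ must then end in the plaque through $y$, which is part of $\Delta_y$. This is a contradiction.
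\end{proof}

So $\boL$ is a lamination of $U$. By Lemma~\ref{lem:complete} none of its leaves is stable. By Lemma~\ref{lem:leaves} it has no limit leaf and the convergence has multiplicity one. This proves Proposition~\ref{prop:nostable}.

\subsection{The final argument}

\begin{proof}[Proof of item 2 of Theorem~\ref{th:main}]
Take disks $D_i\subset B_{R_i}$, with $R_i\to\infty$, given by Theorem~\ref{th:ball} and one of the maps \eqref{eq:F}. Apply Proposition~\ref{prop:nostable} with $W=M$, $Z=\emptyset$ and $N_i=B_{R_i}$. The limit $\Sigma$ satisfies the prescribed constraint, and its components are planes by Lemma~\ref{lem:planes}.

We prove that $\Sigma$ is connected as in the strong half-space theorem \cite{HoMe}. If it is not, the closure $\Omega$ of some component of $M\setminus\Sigma$ contains an arc $\beta$ joining two distinct planes $\Sigma',\Sigma''\subset\partial\Omega$. These planes separate $M$. So $\beta$ extends to a proper line that meets $\Omega$ only in $\beta$ and crosses $\Sigma'$ once.

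For large $\rho$ with $\partial B_\rho$ transverse to $\Sigma$, let $\Delta$ be the disk of $\Sigma'\cap B_\rho$ containing the endpoint of $\beta$. By \cite{MeYa}, $\partial\Delta$ bounds a stable embedded disk $T_\rho$ in $\Omega\cap B_\rho$. The cycle formed by $T_\rho$ and $\Delta$ has even intersection number with the line, so $T_\rho$ meets $\beta$. As $\rho\to\infty$, this contradicts Lemma~\ref{lem:escape}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:positive}]
By Greene and Wu \cite{GrWu}, the manifold carries a smooth strictly convex exhaustion function. So it is diffeomorphic to $\R^3$, has a mean convex end and contains no closed minimal surface. By Schoen and Yau \cite{ScYa}, an orientable $3$-manifold of positive Ricci curvature contains no complete stable minimal surface. Hence item 2 applies.
\end{proof}

\section{A counterexample to existence}\label{sec:counter}

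We attach an asymptotically flat end to a $3$-sphere at a point that lies on no minimal $2$-sphere.

By White's bumpy metrics theorem \cite{Whi5}, there is a smooth metric $g_0$ of positive Ricci curvature on $\S^3$ for which every closed embedded minimal surface is nondegenerate. By the compactness theorem of Choi and Schoen \cite{ChSc}, $g_0$ has finitely many embedded minimal spheres. Fix a point $p$ outside their union.

\begin{prop}\label{prop:counter}
Let $g_i$ be asymptotically flat metrics on $\S^3\setminus\{p\}\simeq\R^3$ that coincide with $g_0$ outside $B(p,1/i)$, and let $Q\subset\S^3\setminus\{p\}$ be compact. For large $i$, no properly embedded $g_i$-minimal plane meets $Q$.
\end{prop}

\begin{proof}
Suppose that, along a subsequence, such a plane $P_i$ meets $Q$. Let $N_i$ be a large coordinate ball of the chart at infinity of $g_i$, with boundary transverse to $P_i$. By the convex hull property, a component $D_i$ of $P_i\cap N_i$ that meets $Q$ is a disk.

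By \cite{ScYa}, Proposition~\ref{prop:nostable} applies with $W=(\S^3,g_0)$ and $Z=\{p\}$. So $D_i$ subconverges with multiplicity one to a minimal surface $\Sigma$ of genus zero, properly embedded in $\S^3\setminus\{p\}$. Since $D_i$ joins $Q$ to $B(p,1/i)$, the point $p$ is in the closure of $\Sigma$.

We show that $\Sigma\cup\{p\}$ is smooth. Let $r=\dist(\cdot,p)$ and let $a$ be a small regular value of $r$ on $\Sigma$. We have $\Delta_\Sigma r^2\ge2$ on $\{r\le a\}$. Integrate over $\Sigma\cap\{\eps<r<a\}$. The inner boundary term has a favorable sign, so $\Sigma$ has finite area. The monotonicity formula then gives $|\Sigma\cap B(p,s)|\le Cs^2$.

Embedded minimal surfaces with locally bounded area and genus subconverge to a smooth embedded minimal surface, smoothly and with finite multiplicity away from a discrete set \cite{Whi6}. We apply this to blow-ups of $\Sigma$ at $p$. The limit is a smooth embedded minimal cone in $\R^3\setminus\{0\}$, hence a plane. So there are radii $\eps_j\to0$ for which the number of components and the total curvature of $\Sigma\cap\{r=\eps_j\}$ are bounded.

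The surfaces $\Sigma\cap\{\eps_j\le r\le a\}$ have genus zero, so their Euler characteristics are bounded below. The Gauss--Bonnet formula and the Gauss equation now give $\int_\Sigma|A|^2<\infty$. By the small total curvature estimate of \cite{ChSc}, $r|A|\to0$ at $p$. Hence $\Sigma\cup\{p\}$ is a lamination, by Theorem~\ref{th:mpr}(a). As $\Sigma$ is proper in $\S^3\setminus\{p\}$, this lamination is a closed embedded surface. Its component through $p$ is a minimal sphere, contrary to the choice of $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:counter}]
Take $Q$ with nonempty interior in Proposition~\ref{prop:counter}. The metrics $g_i$ can be chosen Euclidean outside a compact set, which gives the second assertion.

For the first, we use the classical conformal blow-up. Let $R_0>0$ be the scalar curvature of $g_0$, and let $\mathcal G$ be the Green function of $\mathcal P=-8\Delta+R_0$ with pole at $p$. Let $\chi_i\ge0$ be supported in $B(p,1/i)$ and equal to $1$ near $p$. Put
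$$
u_i=1+\eps_i\chi_i\mathcal G,\qquad g_i=u_i^4g_0 .
$$
This metric is asymptotically flat in inverted normal coordinates at $p$. Its scalar curvature is $u_i^{-5}\big(R_0+\eps_i\mathcal P(\chi_i\mathcal G)\big)$. Since $\mathcal P(\chi_i\mathcal G)$ is smooth and vanishes near $p$, this is positive when $\eps_i>0$ is small enough.
\end{proof}

\appendix

\section{About stable leaves}

We use Schoen's estimate \cite{Sch}: if the intrinsic ball of radius $s\le1$ about a point of a stable minimal surface is relatively compact in its interior, then $|A|\le C/s$ at that point. The constant is locally uniform in the ambient manifold. We also use two theorems of Meeks, P\'erez and Ros, from \cite{MPR2} and \cite{MPR1} respectively.

\begin{thm}\label{th:mpr}
\begin{enumerate}
\item[(a)] A minimal lamination of a punctured ball $B(y,s)\setminus\{y\}$ of a Riemannian $3$-manifold extends to a minimal lamination of the ball if $\dist(\cdot,y)|A|$ is bounded near $y$.
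\item[(b)] The two-sided cover of a limit leaf of a minimal lamination is stable.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:leaves}
Let $T_i$ be minimal surfaces properly embedded in open sets that exhaust a $3$-manifold. Suppose that they converge, with locally bounded curvature, to a lamination. A leaf $L$ is stable in each of the following cases: it is a limit leaf; the convergence to it does not have multiplicity one; the $T_i$ are stable.
\end{lem}

\begin{proof}
The first case is Theorem~\ref{th:mpr}(b). If $L$ is not a limit leaf, consider a compact domain $Q$ of its two-sided cover. The pullback of $T_i$ to a thin tubular neighborhood of $Q$ is a finite union of disjoint graphs over $Q$, which tend to zero. If there are at least two graphs for infinitely many $i$, their normalized difference subconverges to a positive Jacobi field, so $Q$ is stable. If the $T_i$ are stable, so are the graphs, and so is their limit $Q$.
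\end{proof}

In the last two lemmas, $W$ is a complete $3$-manifold with no complete stable immersed minimal surface, and $Z\subset W$ is any finite set.

\begin{lem}\label{lem:complete}
There is no connected, injectively immersed, stable minimal surface $L\subset W\setminus Z$ in which every divergent path of finite length converges to a point of $Z$.
\end{lem}

\begin{proof}
By Schoen's estimate, the curvature of such an $L$ is locally bounded in $W\setminus Z$, and $\dist(\cdot,Z)|A|$ is bounded near $Z$. So the closure of $L$ in $W\setminus Z$ is a minimal lamination with $L$ as a leaf. By Theorem~\ref{th:mpr}(a) it extends to $W$. The leaf containing $L$ is complete and differs from $L$ by finitely many points. Points have zero capacity, so this leaf is stable, a contradiction.
\end{proof}

\begin{lem}\label{lem:escape}
Let $T_i$ be stable minimal surfaces properly embedded in increasing open sets that exhaust $W\setminus Z$. Then the $T_i$ leave every compact subset of $W\setminus Z$.
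\end{lem}

\begin{proof}
Otherwise, by Schoen's estimate, a subsequence converges to a nonempty lamination of $W\setminus Z$. Its leaves are stable by Lemma~\ref{lem:leaves}, which contradicts Lemma~\ref{lem:complete}.
\end{proof}

\end{document}
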